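\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OL}{\mathcal O}
\newcommand{\qb}{\bar{\mathbb Q}}
\newcommand{\p}{\mathfrak p}
\newcommand{\nf}{\mathbf f}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ico}{S^{\mathrm{ico}}}

\title{Counting rational points via Hilbert moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a variety $X$ over $\QQ$ which is non-degenerate in a coarse Hilbert moduli scheme $M$, Fan and von K\"anel attach a dense open $U\subseteq X$ and an integer $\nu$. They prove $|U(\QQ)|\leq c\nu^\kappa$ with $\kappa=6\cdot 3^{8g}$. We show that every $\kappa>0$ is admissible, with an effective constant, whenever the level structure of $M$ singles out a torsion point up to sign. This covers the icosahedron surface, and hence all non-degenerate ico models. Our bound is a power of $\log\nu$ when $\nu$ has a bounded number of prime factors, and examples show that no power of $\log\nu$ works for all $\nu$. For arbitrary $M$ we reduce the problem to counting number fields. The proof applies the $\ell$-adic determinant method to Galois representations.
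\end{abstract}

\section{Introduction}

Let $M$ be a coarse Hilbert moduli scheme over $\QQ$ for a totally real field $L$ of degree $g$, and let $X$ be a variety over $\QQ$ which is non-degenerate in a compactification $\bar M$ of $M$. The main result of Fan--von K\"anel \cite[Thm G and Cor 5.3]{FK} provides a dense open $U\subseteq X$, an integer $\nu_U$, and bounds polynomial in $\nu_U$ for the height and the number of the points in $U(\QQ)$. The second bound is
\begin{equation}\label{eq:old}
|U(\QQ)|\leq c\,\nu_U^{\kappa},\qquad \kappa=6\cdot 3^{8g}.
\end{equation}
For the standard torsion level structures, we replace the right hand side by a fixed power of $\Theta(\nu_U)$. Here
$$\Theta(\nu)=\Bigl(2+\frac{\log \nu}{s}\Bigr)^{s},\qquad s=s(\nu)=1+\omega(\nu),$$
and $\omega(\nu)$ is the number of primes dividing $\nu$. Since $s\ll\log\nu/\log\log\nu$, we have
\begin{equation}\label{eq:small}
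\Theta(\nu)\leq \nu^{O(\log\log\log\nu/\log\log\nu)}\quad\textnormal{as }\nu\to\infty .
\end{equation}

\subsection{Fermat problem}

We begin with an application. Let $\ico\subset\mathbb P^4$ be the surface on which the elementary symmetric polynomials $\sigma_2$ and $\sigma_4$ vanish. Fix nonzero integers $a_0,\dotsc,a_4$, put $\nu=\rad(a_0\cdots a_4)$, and consider
$$(F_n)\qquad a_0x_0^n+\dotsb+a_4x_4^n=0,\qquad x\in\ico(\QQ),\quad n\geq 1.$$

\noindent{\bf Corollary A.} \emph{At most $\Theta(\nu)^c$ pairs $(n,x)$ solve $(F_n)$, where $c$ is an effective absolute constant. Each of them satisfies $n\leq \exp(10^{10^{12}}\nu^{24})\log(5\max|a_i|)$.}

\medskip

The second assertion makes the threshold $n_0$ of \cite[Cor F]{FK} effective, which was left open in \cite[\S9]{FK}. It needs only their height bound and a dominant root argument.

\subsection{Ico models and rational points}

An ico model is a curve $X_f\subset\ico$ cut out by homogeneous $f_1,\dotsc,f_m\in\ZZ[x_0,\dotsc,x_4]$. Let $a_{ij}$ be the coefficient of $x_i^{\deg f_j}$ in $f_j$. The model is non-degenerate if for each $i$ some $a_{ij}$ is nonzero, and $\nu_f$ denotes the radical of the product of the nonzero $a_{ij}$.

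\medskip

\noindent{\bf Theorem B.} \emph{There is an effective absolute constant $c$ such that the following holds.}
\begin{itemize}
\item[(i)] \emph{For each $\nu\geq1$, the union of the sets $X_f(\QQ)$ over all non-degenerate ico models with $\nu_f\mid\nu$ has at most $\Theta(\nu)^c$ elements. In particular $|X_f(\QQ)|\ll_\epsilon\nu_f^\epsilon$.}
\item[(ii)] \emph{For each $\delta<\frac12$ there are non-degenerate ico models, with arbitrarily many rational points, which satisfy $|X_f(\QQ)|\geq\exp\bigl((\log\nu_f)^{\delta}\bigr)$.}
\end{itemize}

In this situation $g=2$, so the exponent in \eqref{eq:old} exceeds $2\cdot10^8$.

\subsection{General results}

\paragraph{Torsion level.} Let $\OL$ be the ring of integers of $L$. The points of $M(\qb)$ classify pairs $(x,\alpha)$, where $x=(A,\iota,\varphi)$ is a polarized abelian variety with $\OL$-multiplication and $\alpha$ is a level structure. We say that $M$ has \emph{torsion level} if there are a maximal ideal $\lambda\subset\OL$, a number field $F_0$ and a rule
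$$(x,\alpha)\mapsto\{\pm Q\},\qquad 0\neq Q\in A[\lambda],$$
which is compatible with isomorphisms and with conjugation by $\mathrm{Gal}(\qb/F_0)$. Examples are the levels $\Gamma(\mathfrak n)$ and $\Gamma_1(\mathfrak n)$ for any ideal $\mathfrak n\neq\OL$, their twists by a fixed Galois module, and every moduli problem mapping to one of these.

\medskip

\noindent{\bf Theorem C.} \emph{Let $X$ be non-degenerate in $\bar M$, and let $U$ and $\nu_U$ be as in \eqref{eq:old}.}
\begin{itemize}
\item[(i)] \emph{If $M$ has torsion level, then $|U(\QQ)|\leq\Theta(\nu_U)^c$ with an effective $c$ depending only on $M$. Thus \eqref{eq:old} holds for every $\kappa>0$, with an effective constant depending only on $M$ and $\kappa$.}
\item[(ii)] \emph{For arbitrary $M$, the discriminant multiplicity conjecture implies $|U(\QQ)|\ll_{M,\epsilon}\nu_U^\epsilon$.}
\end{itemize}

The conjecture in (ii) predicts that there are $O_{n,\epsilon}(D^\epsilon)$ number fields of degree $n$ and absolute discriminant $D$; see Duke \cite{Du}. Both parts come from Theorem~\ref{thm:main}, which is unconditional and holds for every $M$.

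\paragraph{Known bounds.} The bound \eqref{eq:old} goes back to von K\"anel \cite{K} and von K\"anel--Kret \cite{KK}. They attach a newform to each point and count all newforms of the possible levels. There are at least $\nu^{1-o(1)}$ of these for squarefree $\nu$. Fixing the degree of the coefficient field, as in Sarnak--Zubrilina \cite{SZ}, gives a saving smaller than any power of the level. Alp\"oge \cite{Al} proved an effective but inexplicit bound over all number fields. For the modular curve $Y(2)$ one is counting solutions of a unit equation, and Evertse \cite{Ev} obtained a bound $c^s$. The uniform bounds for curves in \cite{DGH} involve the genus and the Mordell--Weil rank, and $\nu_f$ does not control the genus.

Proofs of an explicit Mordell conjecture (by Alp\"oge and a collaborator) and of Vojta's truncated inequality (by OpenAI) were recently announced. We know them only through the reports in \cite{As,Co}, and we do not use them. The first bound depends on the degree and on all coefficients of the curve. Vojta's inequality should lead to logarithmic height bounds and subpolynomial counts on $M$, but in its usual form it involves an unspecified constant and exceptional set.

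\paragraph{Main idea.} Torsion level forces all the $\lambda$-adic Galois representations attached to $U(\QQ)$ to factor through one group with $O(s)$ generators. So they are points of a $\lambda$-adic ball of dimension $O(s)$, and the Fourier coefficients of their newforms are polynomial functions of these points. Any $R$ distinct newforms give a nonzero $R\times R$ determinant of Fourier coefficients, of size $\nu^{O(R)}$. If $R$ is large, this determinant is divisible by too high a power of $\lambda$.

This is the determinant method of Bombieri--Pila \cite{BP} in the $p$-adic form of Heath-Brown \cite{HB}. Ellenberg--Lawrence--Venkatesh \cite{ELV} applied it to the coordinates of moduli spaces, where the cost is the height of the points. In our version the cost is only $\log\nu$. Determinants of Fourier coefficients were used to bound congruence numbers by Murty \cite{Mu} and in \cite{K}. To pass from newforms back to points we follow the strategy of \cite{K,KK} and use isogeny estimates, now combined with complex conjugation.

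\paragraph{What is not proved.} One would like a bound $c^s$ for every $M$, as in Evertse's theorem. We obtain this shape only for torsion level and $\log\nu\ll s$. We could not remove the hypothesis in Theorem~C~(i) unconditionally. Without it the problem resembles the $N^\epsilon$ bound for elliptic curves of conductor $N$ studied by Brumer--Silverman \cite{BS}. The height bound of \cite{FK} is used but not improved.

\subsection{Outline}

Section~\ref{sec:moduli} states the general counting theorem and deduces Theorem~C. We count newforms in Section~\ref{sec:forms}, and we count the points with a given newform in Section~\ref{sec:isog}. Section~\ref{sec:ico} treats ico models and the Fermat problem.

\section{Notation and conventions}

Number fields are subfields of $\qb\subset\CC$. We write $G_F=\mathrm{Gal}(\qb/F)$, $I_p\subset G_\QQ$ for an inertia group at $p$, and $\chi$ for the cyclotomic character. Dirichlet characters are viewed as characters of $G_\QQ$. We fix a maximal ideal $\lambda\subset\OL$ of residue characteristic $\ell$.

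\paragraph{Constants.} The letter $c$ denotes effective positive constants, which may change from line to line. They depend only on $M$ with its integral model, on $\lambda$, and on the degree of the field $F$ in Theorem~\ref{thm:main}.

\paragraph{The function $\Theta$.} For real $\nu,t\geq1$ put $\Theta(\nu,t)=(2+t^{-1}\log\nu)^t$, so that $\Theta(\nu)=\Theta(\nu,s)$. It increases in both variables and is at least $2^t$. For real $a\geq1$ and integers $k,D\geq 1$ we have
\begin{equation}\label{eq:rules}
\Theta(a\nu^a,at)\leq\Theta(\nu,t)^{2a},\qquad \binom{k+D}{D}\leq e^D\Bigl(1+\frac kD\Bigr)^D\leq\Theta(e^k,D)^3 .
\end{equation}

\section{Integral points and Galois representations}\label{sec:moduli}

\subsection{Moduli formalism}

We work in the Hilbert case of \cite[\S4]{FK}. Thus $M$ extends over a nonempty open $\mathbb S\subseteq\mathrm{Spec}(\ZZ)$ to the coarse moduli scheme $M_{\mathbb S}$ of a moduli problem $\mathcal P$ of finite level on a Hilbert moduli stack $\mathcal M$. Let $B_{\mathbb S}$ be its branch locus. Whenever $\ZZ[1/\nu]$ is an $\mathbb S$-scheme, put
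$$V(\nu)=(M_{\mathbb S}\setminus B_{\mathbb S})(\ZZ[1/\nu]).$$
By \cite[\S5.4]{FK} there is an injection $U(\QQ)\hookrightarrow V(\nu_U)$. A point of $V(\nu)$ has an underlying triple $x=(A,\iota,\varphi)$ in $\mathcal M(\qb)$, with $\dim A=g$. We use the following facts from \cite{KK}.
\begin{itemize}
\item[(a)] We have $\sigma^*x\cong x$ for all $\sigma\in G_\QQ$. Moreover $x$ has a model over $\OL_K[1/3\nu]$, for a number field $K$ of degree at most $c$ which is unramified outside $3\nu$ (\cite[\S1.3.1]{KK}).
\item[(b)] The stable Faltings height satisfies $h_F(A)\leq c\nu^c$ (\cite[Thm A]{KK}).
\item[(c)] At most $c$ points of $V(\nu)$ give the same pair $(A,\iota)$ up to isomorphism. Indeed a pair has at most $8^g$ classes of polarizations $\varphi$ (\cite[Prop C]{KK}), and a triple has at most $|\mathcal P|_{\qb}<\infty$ level structures.
\end{itemize}

\paragraph{Regular points.} We call a point, or its triple $x$, \emph{regular} if $\mathrm{Aut}(x)=\{\pm1\}$. The other triples correspond to elliptic fixed points of the Hilbert modular group. These form a finite and computable set of orbits \cite[Ch.~I]{vdG}. So all but $c$ points of $V(\nu)$ are regular.

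For regular $x$, let $G_x$ be the group of pairs $(\sigma,\mu)$ with $\sigma\in G_\QQ$ and $\mu:\sigma^*x\to x$ an isomorphism. By (a) it is a central extension of profinite groups
$$1\to\{\pm1\}\to G_x\to G_\QQ\to1 .$$
It acts $\OL$-linearly on $A(\qb)$ by $Q\mapsto\mu(\sigma Q)$. For each maximal ideal $\p\subset\OL$, the Tate module $T_\p A$ is free of rank two over $\OL_\p$. Since $\mu$ respects the polarization, the Weil pairing shows that $G_x$ acts on it with determinant $\chi$.

\subsection{Results}

For a number field $F$, let $V(\nu)_F$ be the set of regular points of $V(\nu)$ for which the image of $G_F$ in $\GL(A[\lambda])/\{\pm1\}$ is an $\ell$-group.

\begin{theorem}\label{thm:main}
For every $M$ and every number field $F$ we have
$$|V(\nu)_F|\leq\Theta(\nu,t)^c,\qquad t=s(\nu)+\log|\Cl(F)[2\ell]|.$$
\end{theorem}

\begin{proof}[Proof of Theorem~C]
For (i), take $\lambda$ and $F_0$ from the definition of torsion level and put $F=F_0(\zeta_\ell)$. Let $(x,\alpha)$ be a regular point of $V(\nu)$ and let $\sigma\in G_F$. As the point is rational, there is an isomorphism $\mu:\sigma^*(x,\alpha)\to(x,\alpha)$. Then $(\sigma,\mu)$ sends $Q$ to $\pm Q$, and it has determinant $1$ on $A[\lambda]$. Up to sign it is therefore upper triangular and unipotent in a basis starting with $Q$. Hence $V(\nu)_F$ contains all regular points. Since $F$ depends only on $M$, Theorem~\ref{thm:main} with \eqref{eq:rules} and \eqref{eq:small} proves (i).

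For (ii), fix any $\lambda$. Each regular point lies in $V(\nu)_F$ for the field $F$ cut out by $G_\QQ\to\GL(A[\lambda])/\{\pm1\}$. This field has bounded degree, and by (a) it is unramified outside $3\ell\nu$. Fields of bounded degree which are unramified outside $3\ell\nu$ have discriminant dividing a fixed power of $3\ell\nu$. By the conjecture and the divisor bound there are $O_\epsilon(\nu^\epsilon)$ of them. This applies to the fields $F$, and also to their unramified cyclic extensions of degree $2$ and $\ell$. So $|\Cl(F)[2\ell]|\ll_\epsilon\nu^\epsilon$ for every $\epsilon>0$. For large $\nu$ we obtain $t\leq\epsilon\log\nu$, and then $\Theta(\nu,t)\leq\nu^{\epsilon\log(2+1/\epsilon)}$. Summing Theorem~\ref{thm:main} over $F$ proves (ii).
\end{proof}

\paragraph{Preparations.} In the proof of Theorem~\ref{thm:main} we may assume $6\ell\mid\nu$, by \eqref{eq:rules}. For each regular $x$, we replace the field $K$ in (a) by the normal closure of $K(A[12])$. It still has bounded degree and is unramified outside $\nu$. Now $A$ is semistable over $K$ by Raynaud's criterion \cite[IX, 4.7]{SGA}.

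The model over $K$ embeds $G_K$ into $G_x$. The image consists of the elements over $G_K$ which act trivially on $A[3]$. It is therefore normal, and its index divides an even integer $m$ depending only on $M$. For $p\nmid\nu$ we regard $I_p\subset G_K$ as a subgroup of $G_x$.

\section{Counting newforms}\label{sec:forms}

We first make the groups $G_x$ independent of $x$, up to $2^{\omega(\nu)}$ possibilities, and we attach a newform to $x$. This is an explicit form of the twisting construction of Ribet \cite[\S6]{Ri}. Then we apply the determinant method.

\subsection{The newform of a regular point}

For each prime $p\mid\nu$ fix an odd Dirichlet character $\psi_p$, of conductor $p$ if $p>2$ and of conductor $4$ if $p=2$. Let $\Psi$ be the set of the $2^{\omega(\nu)}$ products of distinct $\psi_p$. For $\psi\in\Psi$ define
$$G_\psi=\{(\sigma,z)\in G_\QQ\times\qb^\times:\ z^2=\psi(\sigma)\},\qquad \beta(\sigma,z)=z.$$
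Let $E$ be the field generated over $L$ by the values of $\beta$.

\begin{lemma}\label{lem:ext}
For each regular $x$ there are $\psi\in\Psi$ and an isomorphism of extensions $G_x\cong G_\psi$ such that $\beta$ is trivial on $I_p\subset G_x$ for all $p\nmid\nu$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of primes at which the class of $G_x$ in $H^2(G_\QQ,\{\pm1\})=\mathrm{Br}(\QQ)[2]$ is locally nontrivial. This class is inflated from $\mathrm{Gal}(K/\QQ)$. For $p\nmid\nu$ its localization therefore comes from $H^2(\hat\ZZ,\{\pm1\})=0$. So $\psi=\prod_{p\in\Sigma}\psi_p$ lies in $\Psi$.

The extension $G_\psi$ splits at $p$ if and only if the character of $\QQ_p^\times$ attached to $\psi$ is a square. This holds if and only if that character is trivial on $-1$, that is, if and only if $p\notin\Sigma$. A Brauer class over $\QQ$ is determined by its invariants at the finite primes. Thus $G_x\cong G_\psi$.

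For $p\nmid\nu$ the restriction of $\beta$ to $I_p$ has order at most $2$, and it is trivial for almost all $p$. Such a $p$ is odd, so $I_p$ has only one character of order $2$. We may change the isomorphism so that $\beta$ is multiplied by any quadratic character of $G_\QQ$. We use the product of the quadratic characters of conductor $p$, over those $p\nmid\nu$ with $\beta(I_p)\neq1$.
\end{proof}

We fix such an isomorphism for each regular $x$, and we call $\psi$ the \emph{type} of $x$.

\begin{lemma}\label{lem:form}
Let $x$ be regular of type $\psi$. There is a newform $\nf_x$ of weight $2$ and character $\psi$, with coefficients in $\OL_E$ and level dividing $16m^2\nu^4$, with the following property. For each prime $\mathfrak P\mid\p$ of $E$, the $\mathfrak P$-adic representation of $\nf_x$ is $(T_\p A\otimes_{\OL_\p}E_{\mathfrak P})\otimes\beta$. This representation is absolutely irreducible.
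\end{lemma}
\begin{proof}
Put $A'=A\otimes_\OL\OL_E$. For $\gamma=(\sigma,\mu)$ in $G_x$, the isomorphism $\mu\otimes\beta(\gamma):\sigma^*A'\to A'$ depends only on $\sigma$. These maps form a continuous $\OL_E$-linear descent datum. So $A'$ descends to an abelian variety over $\QQ$ of dimension $[E:\QQ]$ with an action of $\OL_E$. Its $\mathfrak P$-adic representations are those in the statement. They have determinant $\psi\chi$, and $A'$ has good reduction outside $\nu$ by Lemma~\ref{lem:ext}.

Abelian varieties of $\GL_2$-type over $\QQ$ are modular, and their $\mathfrak P$-adic representations are absolutely irreducible. This follows from \cite[\S\S2--4]{Ri} and Serre's conjecture \cite{KW}. We obtain $\nf_x$.

It remains to bound the level. Let $p\mid\nu$ and choose $\mathfrak P\nmid p$. By Carayol \cite{Ca}, the exponent of $p$ in the level is the conductor exponent of the $\mathfrak P$-adic representation. Let $W\subset I_p$ be the wild inertia group. By semistability $W\cap G_K$ acts trivially on $T_\p A$, and $\beta^4=\psi^2$ is trivial on $W$. So the image of $W$ has order $p^b$ dividing $4m$. By \cite[\S4.9]{Se} the Swan conductor is at most $2(b+\frac1{p-1})$. Hence the conductor exponent is at most $4+2v_p(4m)$.
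\end{proof}

\subsection{The determinant}

\begin{proposition}\label{prop:forms}
Let $\psi\in\Psi$. The points of $V(\nu)_F$ of type $\psi$ give at most $\Theta(\nu,t)^c$ distinct newforms $\nf_x$.
\end{proposition}

We need two lemmas. Write $G=G_\psi$. There are only finitely many of these newforms by Lemma~\ref{lem:form}. Choose one point for each of them, and choose a basis of its Tate module $T_\lambda A$. We obtain representations $\rho_i:G\to\GL_2(\OL_\lambda)$. Let $\Gamma$ be the image of $G$ under $\prod_i\rho_i$.

\begin{lemma}\label{lem:gen}
The group $\Gamma$ is topologically generated by at most $ct$ elements.
\end{lemma}
\begin{proof}
Put $n=[F:\QQ]$. Let $\Gamma_F\subseteq\Gamma$ be the image of the elements of $G$ lying over $G_F$. Its index is at most $n$. By the definition of $V(\nu)_F$, each projection of $\Gamma_F$ is a central extension of a pro-$\ell$ group by $\{\pm1\}$. Hence $\Gamma_F$ is the direct product of a pro-$2$ group and a pro-$\ell$ group.

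The quotient of $\Gamma_F$ by the diagonal $\{\pm1\}$ is a quotient of $G_F$, unramified at the finite places not dividing $\nu$. By Burnside's basis theorem it is generated by $r_2+r_\ell$ elements, where $r_p$ is the dimension of the space of characters $G_F\to\ZZ/p\ZZ$ unramified at those places. Class field theory gives
$$r_p\leq\dim\Cl(F)[p]+n+\sum_{v\mid\nu}\dim\bigl(\OL_{F,v}^\times\otimes\mathbb F_p\bigr)\leq\dim\Cl(F)[p]+2n+n\,\omega(\nu).$$
Thus $r_2+r_\ell\leq ct$. Adding $-1$ and at most $n$ coset representatives gives generators of $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $\Lambda$ be a commutative ring and let $\pi\in\Lambda$. Let $z_1,\dotsc,z_R\in(\pi\Lambda)^D$ and $P_1,\dotsc,P_R\in\Lambda[Z_1,\dotsc,Z_D]$. If $R\geq2\binom{k+D}{D}$, then $\pi^{\lceil kR/2\rceil}$ divides $\det\bigl(P_j(z_i)\bigr)$.
\end{lemma}
\begin{proof}
The determinant is multilinear and alternating in the $P_j$, so we may assume that they are distinct monomials. At most $\binom{k+D}{D}\leq R/2$ of them have degree at most $k$. Each of the others gives a column divisible by $\pi^k$.
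\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
Choose $\gamma_1,\dotsc,\gamma_d\in G$, with $d\leq ct$, whose images topologically generate $\Gamma$. Put $D=4d$, and let $w_i\in\OL_\lambda^D$ list the entries of $\rho_i(\gamma_1),\dotsc,\rho_i(\gamma_d)$. The $w_i$ fall into at most $|\OL/\lambda|^D\leq\Theta(\nu,t)^c$ classes modulo $\lambda$, and it suffices to bound the size of each class. So let $\nf_1,\dotsc,\nf_R$ be the newforms in one class, and put $z_i=w_i-w_1\in(\lambda\OL_\lambda)^D$.

\emph{Step 1: the coefficients are polynomials in $z_i$.} The vectors $(P(z_i))_{i\leq R}$ with $P\in\OL_\lambda[Z_1,\dotsc,Z_D]$ form an $\OL_\lambda$-submodule $\mathcal A\subseteq\OL_\lambda^R$. Like every submodule, it is closed. It contains $(\mathrm{tr}\,\rho_i(\gamma))_i$ whenever $\gamma$ is a product of the $\gamma_j$. These products are dense in $\Gamma$, since a closed submonoid of a profinite group is a subgroup. So $\mathcal A$ contains $(\mathrm{tr}\,\rho_i(\gamma))_i$ for all $\gamma\in G$.

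Put $\Lambda=\OL_E\otimes_\OL\OL_\lambda$. If $p\nmid\nu$ and $\gamma\in G$ lifts a Frobenius element at $p$, then Lemma~\ref{lem:form} gives
$$a_p(\nf_i)=\beta(\gamma)\,\mathrm{tr}\,\rho_i(\gamma)\quad\textnormal{in }\Lambda.$$
All the $\nf_i$ have character $\psi$, so they obey the same Hecke recursions. Therefore for each $n$ prime to $\nu$ there is $P_n\in\Lambda[Z_1,\dotsc,Z_D]$ with $a_n(\nf_i)=P_n(z_i)$ for all $i$.

\emph{Step 2: a nonzero determinant.} Put $N=16m^2\nu^6$. The series $\sum_{(n,\nu)=1}a_n(\nf_i)q^n$ lie in $S_2(\Gamma_1(N))$. They are nonzero eigenvectors for the $T_p$ with $p\nmid N$, and their systems of eigenvalues are distinct by strong multiplicity one. So they are linearly independent. By the valence formula, a nonzero element of $S_2(\Gamma_1(N))$ has a nonzero coefficient of index at most $N^2$. Hence $R\leq N^2$, and there are $n_1,\dotsc,n_R\leq N^2$ prime to $\nu$ with
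$$\Delta=\det\bigl(a_{n_j}(\nf_i)\bigr)\in\OL_E\setminus\{0\}.$$
By the Ramanujan bound, all conjugates of $a_n(\nf_i)$ have absolute value at most $\sqrt n\sum_{e\mid n}1\leq2n$. So all conjugates of $\Delta$ have absolute value at most $R!\,(2N^2)^R\leq(2N^4)^R$.

\emph{Step 3: comparison.} Let $k$ be the least integer larger than $2g\log_2(2N^4)$, and suppose that $R\geq2\binom{k+D}{D}$. By Step 1 and Lemma~\ref{lem:det}, $\Delta$ lies in $\lambda^{\lceil kR/2\rceil}\OL_E$. Taking norms, we find
$$2^{[E:L]kR/2}\leq|N_{E/\QQ}(\Delta)|\leq(2N^4)^{Rg[E:L]}.$$
This contradicts the choice of $k$. Thus $R<2\binom{k+D}{D}$. Since $k\leq c\log\nu$ and $D\leq ct$, we conclude by \eqref{eq:rules}.
\end{proof}

\section{Counting inside an isogeny class}\label{sec:isog}

In this section we prove the following result, and then we deduce Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:fibre}
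At most $\Theta(\nu)^c$ regular points of $V(\nu)$ have a given type and a given newform.
\end{proposition}

\subsection{Stable cyclic submodules}

Fix a regular $x=(A,\iota,\varphi)$ and write $G=G_x$. We call a subgroup of $A(\qb)$ \emph{stable} if $G$ preserves it. Let $k_\p$ be the supremum of all $k$ such that $A$ has a stable submodule isomorphic to $\OL/\p^k$.

Let $\tau\in G$ lift complex conjugation. It acts antiholomorphically on $A(\CC)$. On the rank two $\OL$-module $H=H_1(A(\CC),\ZZ)$ it has determinant $\chi(\tau)=-1$ and square $\pm1$. A real $2\times2$ matrix with square $-1$ has determinant $1$. So $\tau^2=1$, and the eigenmodules $H^\pm$ have rank one. Put
$$A^\pm=(1\pm\tau)A(\CC)=(H^\pm\otimes\RR)/H^\pm.$$
The $\p$-primary torsion of $A^\pm$ is isomorphic to $L_\p/\OL_\p$.

\begin{lemma}\label{lem:cyclic}
If $C\cong\OL/\p^k$ is stable, then $2C$ lies in $A^+$ or in $A^-$. The number of finite stable cyclic submodules of $A(\qb)$ is at most $4^g\prod_\p(1+2k_\p)$.
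\end{lemma}
\begin{proof}
The element $\tau$ acts on $C$ as some $a\in\OL$. Since $(1+a)+(1-a)=2$, one of $1\pm a$ divides $2$ in $\OL_\p$. For this sign we have $2C\subseteq(1\pm\tau)C\subset A^\pm$. Thus $2C$ is determined by $k$ and the sign.

Let $e_\p$ be the order of the $\p$-primary part of $A[2]$. The module $C$ is generated by $2C$ and a $\p$-primary point $Q$ with $2Q\in2C$. There are $e_\p$ such points modulo $2C$. So there are at most $e_\p(1+2k_\p)$ stable cyclic $\p$-primary submodules. Finally $\prod_\p e_\p=4^g$.
\end{proof}

\begin{lemma}\label{lem:length}
We have $\sum_\p k_\p\leq c\log\nu$.
\end{lemma}
\begin{proof}
Choose a point of order $3$ in $A^+$. Its stabilizer in $G$ has index at most $3^{2g}$, and it contains $\tau$ but not $-1$. So it defines a model of $A$ over a number field $K_0\subset\RR$ of bounded degree. On this model complex conjugation acts as $\tau$, and all stable subgroups are defined over $K_0$.

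Let $C$ be a finite stable subgroup of $A^+$ or of $A^-$. The isogeny theorem of Masser--W\"ustholz \cite{MW}, in the explicit form \cite[Thm 1.4]{GR}, gives an isogeny $A/C\to A$ over $K_0$ of degree at most $c\max(1,h_F(A))^c$. By (b), this degree is at most some $T\leq\nu^c$ which is independent of $C$.

Let $u$ be the composite $A\to A/C\to A$. It commutes with $\tau$. Multiplication by $\sqrt{-1}$ on $H\otimes\RR$ commutes with $u$ and exchanges $H^+\otimes\RR$ with $H^-\otimes\RR$. So $u$ has the same determinant $\delta$ on $H^+$ and on $H^-$. The kernel of $u$ on $A^\pm$ has order $|\delta|$, and therefore
$$|C|^2\leq\delta^2=\deg u\leq T|C|.$$
Hence $|C|\leq T$.

Now take stable cyclic $\p$-primary modules $C_\p$ for finitely many $\p$. Group the $2C_\p$ according to their sign in Lemma~\ref{lem:cyclic}, and apply the bound to the two sums. This gives $\prod|C_\p|\leq2^gT^2$, and the lemma follows.
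\end{proof}

The next lemma uses the classical argument with isogeny characters.

\begin{lemma}\label{lem:primes}
At most $cs$ primes $\p$ satisfy $k_\p\geq1$.
\end{lemma}
\begin{proof}
Let $p_0$ be the least prime not dividing $\nu$. Bertrand's postulate gives $p_0\leq2^s$. At most $gs$ primes $\p$ divide $p_0\nu$. So suppose that $k_\p\geq1$ and that $\p$ lies over $p\nmid p_0\nu$. Then $A[\p]$ has two constituents $\xi,\xi':G\to(\OL/\p)^\times$, with $\xi\xi'=\chi$.

At $p\geq5$ the field $K$ is unramified and $A$ has good reduction. Let $\vartheta$ be a fundamental character of level $r=[\OL/\p:\mathbb F_p]$. By Raynaud \cite[\S3.4]{Ra},
$$\xi|_{I_p}=\vartheta^{b_0+b_1p+\dotsb+b_{r-1}p^{r-1}},\qquad b_i\in\{0,1\}.$$
Since $\xi$ is invariant under conjugation by a Frobenius element, we have $\xi^p=\xi$ on $I_p$. So the $b_i$ are all equal, and $\xi|_{I_p}$ is $1$ or $\chi$. After exchanging $\xi$ and $\xi'$ if necessary, $\xi$ is trivial on $I_p$.

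As $m$ is even, $\xi^m$ is a character of $G_\QQ$. If $\gamma\in G$ lifts an inertia element at a prime other than $p$, then $\gamma^m\in G_K$ acts unipotently on $A[\p]$ by semistability. Thus $\xi^m$ is unramified at all primes, and so it is trivial.

Let $\gamma\in G$ lift a Frobenius element at $p_0$, and let $\bar A$ be the corresponding reduction of $A$. Then $\gamma^m\in G_K$ acts as the Frobenius of $\bar A$ over $\mathbb F_{p_0^m}$, and it has the eigenvalue $1$ on $A[\p]$. Hence $p$ divides $|\bar A(\mathbb F_{p_0^m})|\leq(4p_0^m)^g$. This leaves at most $g(2+ms)$ primes $p$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:fibre}]
Let $y=(A_y,\iota_y,\varphi_y)$ have the same type and newform as $x$, so that $G$ acts on both abelian varieties. By Lemma~\ref{lem:form} there is a nonzero $G$-equivariant $\OL_\lambda$-linear map $T_\lambda A\to T_\lambda A_y$. By Faltings \cite{Fa} it comes from $\Hom_\OL(A,A_y)\otimes\QQ_\ell$. The group $G$ acts on $\Hom_\OL(A,A_y)$ through a finite quotient, so taking invariants commutes with $\otimes\,\QQ_\ell$. We obtain a nonzero $G$-equivariant $\OL$-linear homomorphism $A\to A_y$. It is an isogeny by the irreducibility in Lemma~\ref{lem:form}. Thus $(A_y,\iota_y)\cong A/C$ for a finite stable submodule $C$.

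Write $C\cong\OL/\mathfrak{ab}\oplus\OL/\mathfrak b$ with ideals $\mathfrak a,\mathfrak b\subseteq\OL$. Then $C_0=\mathfrak bC$ is stable and cyclic. Comparing orders shows that $C/C_0$ is the full $\mathfrak b$-torsion of $A/C_0$. So $A/C\cong(A/C_0)\otimes_\OL\mathfrak b^{-1}$ depends only on $C_0$ and on the ideal class of $\mathfrak b$.

By (c) and Lemma~\ref{lem:cyclic}, there are therefore at most $c\prod_\p(1+2k_\p)$ points to count. By Lemma~\ref{lem:primes} we may write the product with $w$ factors, where $1\leq w\leq cs$. By Lemma~\ref{lem:length} we have $k=\sum k_\p\leq c\log\nu$. The inequality of arithmetic and geometric means and \eqref{eq:rules} give
\[\prod_\p(1+2k_\p)\leq(1+2k/w)^w\leq\Theta(e^{2k},w)\leq\Theta(\nu)^c.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $2^s$ types. For each of them, Propositions~\ref{prop:forms} and \ref{prop:fibre} leave at most $\Theta(\nu,t)^c\,\Theta(\nu)^c$ points. Since $2^s\leq\Theta(\nu)\leq\Theta(\nu,t)$, the theorem follows.
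\end{proof}

\section{Ico models and the Fermat problem}\label{sec:ico}

\begin{proof}[Proof of Theorem~B~(i)]
Let $M$ be the complement in $\ico$ of the five coordinate points. By \cite[\S11]{KK} it extends over $\ZZ[1/30]$ to the coarse Hilbert moduli scheme of symplectic level $2$-structures for $L=\QQ(\sqrt5)$, with empty branch locus. It has torsion level, with $\lambda=2\OL$ and $F_0=\QQ$. If $X_f$ is non-degenerate and $\nu_f\mid\nu$, then $X_f$ meets none of the coordinate points modulo any prime $p\nmid\nu$; compare \cite[Lem 7.8]{FK}. Hence $X_f(\QQ)\subseteq V(30\nu)$. The proof of Theorem~C~(i) gives $|V(30\nu)|\leq\Theta(\nu)^c$.
\end{proof}

\begin{proof}[Proof of Theorem~B~(ii)]
We use the pigeonhole argument of Erd\H os--Stewart--Tijdeman \cite{EST}. We may assume $\delta>0$. Fix $\eta$ with $2<\eta<1/\delta$, let $T$ be large and put $y=(\log T)^\eta$. There are $T^{1-1/\eta+o(1)}$ positive integers up to $T$ with no prime factor larger than $y$; see \cite{HT}. So some positive integer $b\leq T$ has $R\geq T^{1-2/\eta+o(1)}$ representations $b=v_j-u_j$ as a difference of two of them. The $R$ points
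$$(0:0:bv_j:u_jv_j:-u_jb)$$
are distinct and lie on $\ico$. They are zeros of
$$f=x_0^R+x_1^R+\prod_{j=1}^R(u_jx_2+bx_3+2v_jx_4).$$
All five diagonal coefficients of $f$ are nonzero, so $X_f$ is a non-degenerate ico model. Moreover $\nu_f$ divides $b\prod_{p\leq y}p$. Hence $\log\nu_f\ll y\ll(\log R)^\eta$, which proves the claim for large $T$.
\end{proof}

\begin{proof}[Proof of Corollary~A]
Let $x\in\ico(\QQ)$ have coprime integer coordinates. We claim that some nonzero value occurs exactly once among the $|x_i|$. Suppose not. With two or three nonzero coordinates, these all have the same absolute value, and then $\sigma_2(x)\neq0$. With four, we have $\sigma_4(x)\neq0$. With five, the equations of $\ico$ give $\sum x_i^{-1}=\sum x_i^{-3}=0$. After reordering, the $x_i^{-1}$ are $\pm u,\pm u,\pm v,\pm v,\pm v$ with $u,v>0$. Thus $ju+kv=ju^3+kv^3=0$ with $j$ even and $k$ odd. This forces $u=v$ and $j+k=0$, which is impossible. The claim follows.

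Now fix the parity of $n$. We can write $\sum a_ix_i^n=\sum_r b_rr^n$, where $r$ runs over the distinct nonzero $|x_i|$ and the integers $b_r$ do not depend on $n$. By the claim some $b_r$ is nonzero. By Rolle's theorem such a sum vanishes for at most four real $n$. So $x$ solves at most eight of the equations $(F_n)$. Each $(F_n)$ defines a non-degenerate ico model with $\nu_f=\nu$. Theorem~B~(i) therefore gives the first assertion.

For the second, let $r$ be maximal with $b_r\neq0$. If $x$ solves $(F_n)$, then $r^n\leq5\max|a_i|\,(r-1)^n$. This gives $n\leq r\log(5\max|a_i|)$. Finally $\log r\leq10^{10^{12}}\nu^{24}$ by \cite[Cor F]{FK}.
\end{proof}

\end{document}
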